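# Secure two-hop relaying from one random arithmetic progression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Goseling, Weber and Gastpar obtained secrecy rates for the Gaussian two-hop channel with an untrusted relay. They used two schemes built on good nested lattices and scaled compute-and-forward. We give a short proof with one scheme, whose codewords come from a random arithmetic progression on a torus. Reliability is a union bound, and secrecy is a variance computation. The only coding theorem used is Shannon's, for the point-to-point second hop. The proof also upgrades weak secrecy to exponentially small leakage. In one range of noise levels the original statement omits a hypothesis of its own reliability lemma, and we show that it is false without it. We prove the statement with that hypothesis in this range, and exactly as printed everywhere else.

## 1. The problem and previous results

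Logarithms are natural, $C(x)=\frac12\log(1+x)$, and $[k]=\{0,\dots,k-1\}$.

A source encodes a uniform message $W\in[\lceil e^{nR}\rceil]$ as $X\in\mathbb R^n$. At the same time a cooperative jammer sends $J\in\mathbb R^n$. They may use independent private randomness. The relay and the destination receive, respectively,
$$Y=X+J+Z,\qquad Y'=J+Z'.$$
The noises are independent and white Gaussian, with variances $1$ and $\sigma^2\ge0$. The relay then sends $n$ symbols to the destination over a Gaussian channel with unit noise. The source, jammer and relay have average power limits $P_A,P_B,P_R>0$. The case $\sigma=0$ describes a destination that does the jamming itself.

A rate $R$ is *achievable* if the destination's error probability and $I(W;Y)/n$ can both be made to tend to zero. *Strong secrecy* means $I(W;Y)\to0$. The model is due to He and Yener [2].

Put $\Pi=1+P_A+P_B$ and $c=C(P_B/\sigma^2)$, with $c=\infty$ if $\sigma=0$. For real $t\ne0$ define
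$$D(t)=\frac{P_AP_B(1-t)^2+P_A+t^2P_B}{\Pi},\qquad r_A(t)=\frac12\log\frac{P_A}{D(t)},\qquad r_B(t)=\frac12\log\frac{t^2P_B}{D(t)}.$$

### The main theorem of Ren, Goseling, Weber and Gastpar

The schemes of [1] have nonzero integer parameters $a_1,a_2$ and positive parameters $\beta_A,\beta_B$. With $t=a_2\beta_B/(a_1\beta_A)$, their effective noise is $(a_1\beta_A)^2D(t)$. Their computation rates are therefore
$$R^A=r_A(t)-\log|a_1|,\qquad R^B=r_B(t)-\log|a_2|. \tag{1}$$
Set
$$R_s=R^A+R^B-C(P_A+P_B),\qquad R_0=C(P_A)+c-C(P_A+P_B),$$
$$\underline\sigma^2=\frac{P_B(1+P_A)}{P_AP_B-P_A-1}.$$
We take $\underline\sigma=\infty$ if the denominator is not positive.

The main result of [1] consists of its Theorems 1 and 2, which are summarized in its Corollary 3. They assert that all rates below the following values are achievable. The maxima are over parameters with $R^A>0$.

| | Random binning | Lattice chain |
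|---|---|---|
| $\sigma\le\underline\sigma$ | $\max\big(\min\{1,C(P_R)/R^A\}\,R_s\big)$ | $\min\{\max R_s,\ C(P_R)\}$ |
| $\sigma>\underline\sigma$ | $\min\{1,C(P_R)/C(P_A)\}\,R_0$ | $\min\{\max_{R^B\le c}R_s,\ C(P_R)\}$ |

(The summary in Corollary 3 drops the truncation at $1$ from the lower left entry. This is a misprint, since the rate would then be unbounded in $P_R$.)

### Previous proofs

The proof in [1] imports chains of simultaneously good lattices [6] and the scaled version [8] of compute-and-forward [7]. For secrecy, one scheme adds an outer binning code with a second blocklength. The other adds a fourth lattice and a further lattice decoding theorem. A weak relay needs separate treatment in each.

I know of no other proof of these rates, although the reliability ingredients have alternative proofs. Ordentlich and Erez [9] simplified the existence proof for good nested lattices. Campello, Dadush and Ling [12] replaced the shaping lattice by dithered Gaussian shaping in point-to-point coding. The computation rates can also be derived from nested linear codes, joint typicality and a discretization argument [10, 11].

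Strong secrecy was known at lower rates. For equal powers $P$ and $\sigma=0$, He and Yener [3] achieved $\frac12\log(\frac12+P)-\log2$. Vatedka, Kashyap and Thangaraj [4] achieved $\frac12\log(\frac12+P)-\frac12\log 2e$ without hashing. The weak secrecy rate of [1] in this case is $\frac12\log(\frac12+P)-\frac12\log2$. Hayashi, Wadayama and Vazquez-Castro [5] proved a strongly secure analogue for uniform finite-field inputs.

## 2. What is new

The main contribution is the elementary proof, in Section 3, of the following theorem.

**Theorem 1.** For every real $t\neq0$, let
$$F(t)=r_A(t)+\min\{r_B(t),c\}-C(P_A+P_B).$$
Every rate $0<R<\min\{F(t),C(P_R)\}$ is achievable. Moreover, $I(W;Y)$ can be made exponentially small in $n$, with every transmitted word satisfying its power limit.

The rates of [1] follow by choosing $t$. Write
$$\rho=\sqrt{\frac{P_AP_B}{(1+P_A)(1+P_B)}},\qquad c_*=\frac12\log\frac{(1+P_B)(1+\rho)}2,$$
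$$R^*=\frac12\log\frac{1+\rho}{4(1-\rho)}=\frac12\log\frac{1+P_A+P_B}{\big(\sqrt{(1+P_A)(1+P_B)}-\sqrt{P_AP_B}\big)^2}-\log 2 .$$

**Corollary 2.** The maximum of $R_s$ over all parameters is $R^*$. All rates below each of the following values are achievable with strong secrecy:

- **(a)** $\min\{R_s,C(P_R)\}$, for any parameters with $R^B\le c$;
- **(b)** $\min\{R_0,C(P_R)\}$, if $\sigma\ge\underline\sigma$;
- **(c)** $\min\{R^*,C(P_R)\}$, if $c\ge c_*$.

Each value, when positive, is at least the corresponding random binning rate.

This covers the table as follows.

- The second row holds as printed, by (a) and (b).
- The first row holds as printed whenever $c\ge c_*$, by (c). This includes every $\sigma\le1$, and hence the destination-as-jammer rates of [1, Corollaries 1 and 2].
- The first row holds for every $\sigma$ if its maxima are restricted to $R^B\le c$, by (a). This restriction is the hypothesis of the reliability lemma [1, Lemma 1] on which both original schemes are built.

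What remains is the unrestricted first row when $\sigma\le\underline\sigma$ but $c<c_*$. There the parameters maximizing $R_s$ violate that hypothesis, so the argument of [1] does not apply. The printed claim is in fact false in general.

**Proposition 3.** Suppose $P_R\ge P_A\ge P_B$ and $\underline\sigma<\infty$. Both entries in the first row exceed the secrecy capacity at $\sigma=\underline\sigma$, and on an interval below it.

**Credit for ideas.** Decoding a scaled sum is the idea of [7, 8]. Forwarding only its message component comes from the lattice chain scheme of [1]. Drawing the signals first and then conditioning on public data is the method of Yassaee, Aref and Gohari [13]. The resulting encoders are likelihood encoders [14], close to those of [12]. Step 2 below is a form of Wyner's soft covering [15], and plays the role of Gaussian flatness in [16]. The random progression is a continuous relative of the linear ensembles used in lattice averaging arguments [17]. Its points are exactly uniform and pairwise independent. This removes the need for finite fields, quantization and lattice point counting.

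## 3. Proof of Theorem 1

Call a quantity *negligible* if it is $O(e^{-\gamma n})$ for some $\gamma>0$. Write $\approx$ between two laws, or two random tuples, if their total variation distance is negligible. Applying the same random map to both sides preserves $\approx$.

We use two standard results.

- The squared norm of $n$ independent $N(0,s)$ variables is within any fixed relative error of $ns$, except with negligible probability. This is Chernoff's bound.
- If $R<C(P_R)$, the unit-noise Gaussian channel has codes with $\lceil e^{nR}\rceil$ words, each of energy at most $nP_R$, whose maximal error probability tends to zero. This is Shannon's theorem [18].

We first analyze an experiment in which the signals are exactly Gaussian. Then we turn it into a code.

### The experiment

**Signals.** Let $X,J$ be independent white Gaussian vectors with variances $P_A,P_B$. Let $Y,Y'$ be the channel outputs, and put $T=X+tJ$. Variances below are per coordinate. Define
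$$u=\operatorname{Var}(X\mid Y,T),\qquad v=\max\{\operatorname{Var}(T\mid Y),\ \operatorname{Var}(tJ\mid Y')\}.$$
Linear regression gives $\operatorname{Var}(T\mid Y)=D(t)$ and $\operatorname{Var}(tJ\mid Y')=t^2P_Be^{-2c}$. Computing the covariance determinant of one coordinate of $(X,T,Y)$ by successive conditioning, in both orders, gives $P_A\cdot t^2P_B\cdot1=\Pi\cdot D(t)\cdot u$. Hence
$$F(t)=\tfrac12\log(u/v).$$

Now lower the variances of $X$ and $J$ slightly, and update $u,v$ accordingly. By continuity we can keep $\frac12\log(u/v)=R+5\delta$ for some $\delta>0$. The signals now exceed their power limits with negligible probability.

**Parameters.** The white Gaussian density of variance $s$ is
$$\varphi_s(x)=(2\pi es)^{-n/2}\exp\Big(-\frac{\|x\|^2-ns}{2s}\Big).$$
Define a ball and a shell by
$$\mathcal B=\{x:\|x\|^2\le nv(1+2\delta)\},\qquad \mathcal E=\{x:\big|\|x\|^2-nu\big|\le2\delta nu\}.$$
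On $\mathcal B$ we have $\varphi_v\ge(2\pi ev)^{-n/2}e^{-n\delta}$, so $\operatorname{vol}\mathcal B\le(2\pi ev)^{n/2}e^{n\delta}$. On $\mathcal E$ we have $\varphi_u\le(2\pi eu)^{-n/2}e^{n\delta}$. Choose
$$q=\lceil e^{nR}\rceil,\qquad m=\big\lceil n^n(2\pi eu)^{-n/2}e^{2n\delta}\big\rceil,\qquad M=qm\lceil e^{n\delta}\rceil .$$
For large $n$ each ceiling at most doubles its argument. Therefore
$$\frac{M\operatorname{vol}\mathcal B}{n^n}\le8e^{-n\delta},\qquad \frac{n^n\max_{\mathcal E}\varphi_u}{m}\le e^{-n\delta},\qquad \frac{qm}{M}\le e^{-n\delta}. \tag{2}$$

**The progression.** Let $\mathbb T=\mathbb R^n/n\mathbb Z^n$, a torus of volume $n^n$. Independently of each other and of the Gaussian vectors, draw uniformly
$$\theta\in\mathbb T,\qquad W\in[q],\qquad V\in[m],\qquad L\in[M].$$
The property of $\theta$ we need is that *$k\theta$ is uniform on $\mathbb T$ for every nonzero integer $k$.*

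Put $K=W+qV$. Reducing vectors modulo $n$, define
$$\xi=X-K\theta,\qquad \eta=tJ-L\theta,\qquad S=(\theta,\xi,\eta).$$
The triple $S$ will become the public description of the code. In $\mathbb T$ we have
$$T=\xi+\eta+(K+L)\theta,\qquad tJ=\eta+L\theta. \tag{3}$$

### Step 1: the relay finds $K+L$ and the destination finds $L$

The conditional mean $\mathbb E[T\mid Y]$ equals $\lambda Y$ for a constant $\lambda$. Let $\hat k=\hat k(S,Y)$ be the least $k\in[2M]$ such that
$$\xi+\eta+k\theta\in\lambda Y+\mathcal B\pmod n,$$
or $0$ if there is none.

The error $T-\lambda Y$ is white Gaussian with variance at most $v$. By (3), the index $K+L\in[2M]$ therefore passes the test, except with negligible probability.

Now condition on $X,J,Z,K,L$. For $k\ne K+L$, the tested point $T+(k-K-L)\theta$ is uniform on $\mathbb T$. It passes with probability at most $\operatorname{vol}\mathcal B/n^n$. By the union bound and (2), some wrong index passes with probability at most $16e^{-n\delta}$.

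The same argument applies to the points $\eta+\ell\theta$, $\ell\in[M]$, and the linear estimate $\mathbb E[tJ\mid Y']$. It gives an estimate $\hat\ell(S,Y')$ of $L$ with negligible error probability. Since $K\equiv W\pmod q$,
$$\Pr\big[\hat k-\hat\ell\not\equiv W \pmod q\big]\ \text{ is negligible.} \tag{4}$$

### Step 2: $W$ is almost independent of $(S,Y)$

Write $X=\mathbb E[X\mid Y,T]+G$. The residual $G$ has density $\varphi_u$ and is independent of $(Y,T)$. Let $U$ be a fresh uniform point of $\mathbb T$. We first show that
$$(\theta,\ G-Vq\theta)\approx(\theta,\ U). \tag{5}$$

For large $n$ the shell $\mathcal E$ lies in $(-n/2,n/2)^n$, so we may regard it as a subset of $\mathbb T$. Put
$$f=n^n\varphi_u\mathbf 1_{\mathcal E},\qquad \Phi_\theta(x)=\frac1m\sum_{i\in[m]}f(x+iq\theta).$$
Given $\theta$, the density of $G-Vq\theta$ relative to the uniform law is at least $\Phi_\theta$. So the distance in (5) is at most $\mathbb E(1-\Phi_\theta(U))^+$.

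The points $U+iq\theta$ are uniform and pairwise independent. Indeed, each is uniform and independent of $\theta$, and any two differ by a nonzero multiple of $\theta$. Thus $\Phi_\theta(U)$ has mean $\mathbb Ef(U)=\Pr[G\in\mathcal E]$. By (2), its variance is at most
$$\frac{\mathbb E f(U)^2}{m}\le\frac{\max f}{m}\le e^{-n\delta}.$$
Hence $\mathbb E|1-\Phi_\theta(U)|\le\Pr[G\notin\mathcal E]+e^{-n\delta/2}$, which proves (5).

Next we claim that
$$(W,Y,T,\theta,\xi,K+L)\approx(W,Y,T,\theta,\xi,L)\approx(W,Y,T,\theta,U,L). \tag{6}$$
For the first relation, $L$ is independent of $(W,Y,T,\theta,\xi,K)$. Shifting it by $K<qm$ changes its law by at most $qm/M\le e^{-n\delta}$.

For the second relation, write
$$\xi=\mathbb E[X\mid Y,T]-W\theta+(G-Vq\theta).$$
The pair $(\theta,G-Vq\theta)$ is independent of $(W,Y,T,L)$, so (5) lets us replace the last term by $U$. After that replacement, $\xi$ is uniform and independent of $(W,Y,T,\theta,L)$. This proves (6).

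In the last tuple of (6), $W$ is independent of all the other entries. In the first tuple, the entries other than $W$ determine $(S,Y)$, by (3). So $(W,S,Y)$ is negligibly far from a law under which $W$ is independent of $(S,Y)$. The marginals of the two laws are then close as well. Writing $\mathsf P$ for the law of the experiment, we obtain
$$\mathsf P_{WSY}\approx \mathsf P_W\otimes \mathsf P_{SY}. \tag{7}$$

### Step 3: from the experiment to a code

Given $\theta$, the tuples $(W,X,\xi)$ and $(J,\eta)$ are independent. So the law of $(W,S,X,J,Y,Y')$ factors as
$$\mathsf P_{WS}\ \mathsf P_{X\mid W,S}\ \mathsf P_{J\mid S}\ \mathsf P_{Y,Y'\mid X,J}.$$
The last factor is the channel. The two middle factors are a randomized encoder for the source and one for the jammer. Make two changes.

1. Draw $W$ and $S$ independently, from $\mathsf P_W$ and $\mathsf P_S$.
2. If an encoder produces a word exceeding its power limit, send $0$ instead.

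The first change is negligible by (7), and the second by our choice of variances. Call the new law $\mathsf Q$. Since $\mathsf Q\approx\mathsf P$, both (4) and (7) hold under $\mathsf Q$.

We now pass from total variation to mutual information, in the manner of [19]. Let $r$ be the density of $\mathsf Q_{WSY}$ relative to $\mathsf Q_W\otimes\mathsf Q_{SY}$. Since $W$ is uniform, $0\le r\le q$. On this interval $r\log r\le(1+\log q)(r-1)^+$, because $r\log r$ is nonpositive on $[0,1]$ and has derivative at most $1+\log q$ on $[1,q]$. Integrating gives, under $\mathsf Q$,
$$I(W;Y\mid S)=I(W;S,Y)\le(1+\log q)\,d_{\rm TV}(\mathsf Q_{WSY},\mathsf Q_W\otimes\mathsf Q_{SY}).$$
This is negligible, since $\log q=O(n)$.

By averaging, there is a value $s$ for which
$$\mathsf Q\big[\hat k-\hat\ell\not\equiv W \pmod q\ \big|\ S=s\big]+I(W;Y\mid S=s)$$
is negligible. Fix this $s$ as part of the code. The message remains uniform because it is independent of $S$, and no shared randomness is left.

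Finally, the relay sends $\hat k\bmod q$ with a Gaussian channel code, which is possible because $R<C(P_R)$. The destination decodes it and subtracts $\hat\ell$ modulo $q$. This recovers $W$ with probability tending to one. ∎

The encoders have a simple description. For message $w$, the source chooses among the vectors $x\equiv\xi+k\theta\pmod n$ with $k\in[qm]$ and $k\equiv w\pmod q$. It weights them by its Gaussian density. The jammer does the same among the vectors $j$ with $tj\equiv\eta+\ell\theta\pmod n$ and $\ell\in[M]$.

## 4. Proof of Corollary 2

**(a)** By (1), $R^A\le r_A(t)$ and $R^B\le r_B(t)$. If also $R^B\le c$, then $R_s\le F(t)$.

**(b)** Take $t_0=P_A/(1+P_A)$. Then $D(t_0)=t_0$, so
$$r_A(t_0)=C(P_A),\qquad r_B(t_0)=\frac12\log\frac{P_AP_B}{1+P_A}.$$
When $\underline\sigma$ is finite, the second value equals $C(P_B/\underline\sigma^2)$. Hence $\sigma\ge\underline\sigma$ gives $c\le r_B(t_0)$ and $F(t_0)=R_0$.

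**(c)** Maximizing $r_A+r_B$ means minimizing $D(t)/|t|$. Since
$$\Pi D(t)=P_A(1+P_B)-2tP_AP_B+t^2P_B(1+P_A),$$
the arithmetic–geometric mean inequality gives the minimizer
$$t_*=\sqrt{\frac{P_A(1+P_B)}{P_B(1+P_A)}}.$$
We have $\Pi D(t_*)=2P_A(1+P_B)(1-\rho)$ and $\Pi=(1+P_A)(1+P_B)(1-\rho^2)$. Therefore
$$r_A(t_*)=\frac12\log\frac{(1+P_A)(1+\rho)}2,\qquad r_B(t_*)=c_*. \tag{8}$$
Their sum minus $C(P_A+P_B)$ is $R^*$. By (1), $\max R_s=R^*$, attained with $a_1=a_2=1$. If $c\ge c_*$, then $F(t_*)=R^*$.

**The random binning rates.** Since $\Pi D(t)\ge t^2P_B$, we have $r_B(t)\le C(P_A+P_B)$ for all $t$. Thus $R_s\le R^A$, and in case (b) also $R_0\le C(P_A)$. Now apply the inequality
$$\min\{1,z/y\}\,x\le\min\{x,z\}\qquad(0<x\le y,\ z>0)$$
with $z=C(P_R)$. ∎

In the exceptional range, where $\sigma\le\underline\sigma$ and $c<c_*$, Theorem 1 still applies with
$$F(t_0)=\frac12\log\frac{P_AP_B}{\Pi}=R^*-\log\frac{1+\rho}{2\rho}.$$
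So the gap to the printed claim tends to zero as $P_A,P_B\to\infty$.

## 5. Proof of Proposition 3

Consider any sequence of codes achieving a rate $R$, with $\sigma>0$. The destination's estimate depends on $W$ only through $(Y,Y')$. Fano's inequality and weak secrecy give, for any constant $\mu$,
$$nR-o(n)\le I(W;Y'\mid Y)\le h(Y'-\mu Y)-h(Z'),$$
where $h$ is differential entropy. The second inequality uses $h(Y'\mid Y)\le h(Y'-\mu Y)$ and $h(Y'\mid Y,W)\ge h(Y'\mid Y,W,J)=h(Z')$.

Take $\mu=P_B/\Pi$. The four terms of
$$Y'-\mu Y=(1-\mu)J-\mu X-\mu Z+Z'$$
are independent. Their sum therefore has average variance per coordinate at most
$$(1-\mu)^2P_B+\mu^2(P_A+1)+\sigma^2=\frac{P_B(1+P_A)}{\Pi}+\sigma^2.$$
Gaussians maximize entropy for a given variance, so
$$R\le C\Big(\frac{P_B(1+P_A)}{\sigma^2\,\Pi}\Big). \tag{9}$$
Dithers known to all nodes, including the relay, do not affect this bound: condition on them throughout.

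At $\sigma=\underline\sigma$, the right side of (9) is $\frac12\log\big(P_B(1+P_A)/\Pi\big)$. Since $P_B\le P_A$ and $4\rho<(1+\rho)^2$,
$$\frac{P_B(1+P_A)}{\Pi}\le\frac{\sqrt{P_AP_B(1+P_A)(1+P_B)}}{\Pi}=\frac{\rho}{1-\rho^2}<\frac{1+\rho}{4(1-\rho)}.$$
Thus the bound (9) is strictly below $R^*$. By continuity it remains so for slightly smaller $\sigma$.

On the other hand, (8) gives $R^*\le r_A(t_*)\le C(P_A)\le C(P_R)$. So both entries in the first row of the table equal $R^*$. ∎

For example, take $P_A=P_B=P_R=2$ and $\sigma^2=\underline\sigma^2=6$. The printed rate is $\frac12\log\frac54$, while the secrecy capacity is at most $\frac12\log\frac65$.

## 6. A remark on the external eavesdropper

As a separate application, [1, Theorem 3] considers a trusted relay receiving $Y=h_1X+h_2J+Z$. The destination is the jammer, and the second hop has gain $h_2$. An eavesdropper receives $Y_E=h_1'X+h_2'J+Z_E$, with unit noise, and a noisy copy of the relay's word.

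Section 3 applies with $u=\operatorname{Var}(X\mid Y_E,T)$ and $v=\operatorname{Var}(T\mid Y)$. Step 1 is unchanged. With $Y_E$ in place of $Y$, relation (6) hides $W$ from $(S,Y_E,K+L)$. By Step 1 it therefore hides $W$ from $(S,Y_E,\hat k)$. Run Step 3 with $(Y_E,\hat k)$ as the eavesdropper's observation. This gives strong secrecy at every rate below both $C(h_2^2P_R)$ and
$$\frac12\log\frac{P_A}{\operatorname{Var}(T\mid Y)}+\frac12\log\frac{t^2P_B}{\operatorname{Var}(T\mid Y_E)}-C(h_1'^2P_A+h_2'^2P_B).$$

The argument in [1] makes both receivers decode the same combination, so it takes the worse receiver in each of the first two terms. Its printed formula normalizes the coefficients by each receiver's own gains. It describes a common combination only when $h_1/h_2=h_1'/h_2'$, and I make no claim about that formula otherwise.
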